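\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of Mubayi's Theorem\\ on Books versus Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph has $n$ vertices and more than $n^2/4$ edges, and that each edge lies in fewer than $\alpha n/2$ triangles. Using the triangle removal lemma, Mubayi proved that the number of triangles is at least $\alpha(1-\alpha)n^2/4-o(n^2)$ if $\alpha\in(1/2,1)$, and is cubic in $n$ if $\alpha\in(1/3,1/2)$.

We obtain both statements from one short count in a maximum cut, using nothing beyond the Cauchy--Schwarz inequality. The argument works for every $n$. It replaces $o(n^2)$ by $n^{3/2}$ in the first statement and gives $(1-2\alpha)^2n^3/216$ triangles in the second.
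\end{abstract}

\section{Introduction}

The triangles containing a given edge of a graph form a \emph{book}, and their number is its \emph{size}. For a graph $G$, we denote the maximum size of a book by $b(G)$, the number of triangles by $t(G)$, and the number of edges by $e(G)$. In what follows, $G$ always has $n$ vertices and more than $n^2/4$ edges, that is, at least $\lfloor n^2/4\rfloor+1$.

By Mantel's theorem, $G$ is not triangle-free. This has two classical strengthenings. One is Rademacher's bound $t(G)\ge\lfloor n/2\rfloor$ (see \cite{E}). The other is the bound $b(G)\ge n/6$, conjectured by Erd\H os and established by Edwards and by Khad\v ziivanov and Nikiforov \cite{KN}. Mubayi \cite{M} discovered that the two parameters cannot be small together. Here is his main theorem, with an explicit error term.

\begin{theorem}\label{quad}
Let $\alpha\in(1/2,1)$. If $G$ has $n$ vertices, $e(G)\ge\lfloor n^2/4\rfloor+1$ and $b(G)<\alpha n/2$, then
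\[
t(G)>\alpha(1-\alpha)\frac{n^2}{4}-n^{3/2}.
\]
In particular, $t(G)>(\alpha(1-\alpha)-\varepsilon)n^2/4$ whenever $\varepsilon>0$ and $n>16/\varepsilon^2$.
\end{theorem}

A construction from \cite{M} shows that the leading term cannot be improved. Let $N=\lfloor n/2\rfloor+1$, and let $b\ge2$ be an integer with $N/2\le b\le n/2$. Start from the complete bipartite graph with parts of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil-1$. Join a new vertex to $b$ vertices of the first part and to $N-b$ vertices of the second. The result has $\lfloor n^2/4\rfloor+1$ edges, largest book of size $b$, and $b(N-b)$ triangles. For large $n$, take $b=\lceil\alpha n/2\rceil-1$.

Mubayi also showed that for $\alpha<1/2$ there are at least $\beta n^3$ triangles, for some $\beta=\beta(\alpha)>0$. Our count yields this at the same time.

\begin{theorem}\label{cubic}
Let $\alpha\in(1/3,1/2)$. If $G$ has $n$ vertices, $e(G)\ge\lfloor n^2/4\rfloor+1$ and $b(G)<\alpha n/2$, then
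\[
t(G)\ge\frac{(1-2\alpha)^2}{216}\,n^3.
\]
\end{theorem}

Later work has concentrated on the cubic range. Conlon, Fox and Sudakov \cite{CFS} conjectured that $t(G)\ge b^2(n-4b)$ if $b(G)\le b$ and $n/6\le b<n/4$. They proved this for $b=n/6$ and for $b\ge0.2495n$. The latter case, whose proof is elementary but runs to several pages, already gives a cubic bound without the removal lemma. Chen, Ma and Wang \cite{CMW} recently proved the conjecture for $b/n$ sufficiently close to $1/6$.

The only earlier proof of the quadratic bound that we know of is Mubayi's. It combines the removal lemma of Ruzsa and Szemer\'edi \cite{RS} with stability, supersaturation, a vertex deletion process and the K\"onig--Hall theorem. We need none of these, but we keep his starting point: take a maximum cut, and count incidences between the edges inside the parts and the non-edges across. The use of maximality at a single vertex is also his. The difference is that Mubayi finds all the required triangles at one vertex, whose degree must therefore be controlled, whereas we average over all edges inside the parts. This removes the need for a minimum degree condition, and Lemma~\ref{weights} replaces the separate treatment of exceptional pairs.

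\section{Tools}

We use two lemmas and prove both. The first is known. It is a case of \cite[Lemma 2.1]{CFS}, whose proof we follow, and for triangle-free graphs the argument goes back to Erd\H os, Faudree, Pach and Spencer \cite{EFPS}. See also \cite{BBCLMS}, and see \cite{LFP} for its use in place of the removal lemma in other problems.

\begin{lemma}[Cut Lemma]\label{cut}
If $G$ has $n$ vertices and $m\ge n^2/4$ edges, then some cut of $G$ contains at least $m-6t(G)/n$ edges.
\end{lemma}

\begin{proof}
Consider the $n$ cuts $(N(z),V(G)\setminus N(z))$, where $z\in V(G)$ and $N(z)$ is the neighborhood of $z$. An edge $uv$ crosses exactly $d(u)+d(v)-2|N(u)\cap N(v)|$ of them. So the sizes of these cuts add up to
\[
\sum_{v}d(v)^2-6t(G)\ge\frac{4m^2}{n}-6t(G)\ge mn-6t(G).\qedhere
\]
\end{proof}

The second lemma bounds the total weight of the endpoints of a set of pairs. The point is that the maximum weight $\Delta$ is charged once per pair rather than twice.

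\begin{lemma}[Weight Lemma]\label{weights}
Let $X,Y$ be disjoint finite sets and $M\subseteq X\times Y$. If $w:X\cup Y\to[0,\Delta]$ has total weight $2W$, then
\[
\sum_{xy\in M}\bigl(w(x)+w(y)\bigr)\le\Delta|M|+W\sqrt{|M|}.
\]
\end{lemma}

\begin{proof}
The larger of $w(x),w(y)$ is at most $\Delta$, and the smaller is at most $\sqrt{w(x)w(y)}$. By the Cauchy--Schwarz and AM--GM inequalities,
\[
\sum_{xy\in M}\sqrt{w(x)w(y)}\le\Bigl(|M|\sum_{x\in X}w(x)\sum_{y\in Y}w(y)\Bigr)^{1/2}\le W\sqrt{|M|}.\qedhere
\]
\end{proof}

\section{Proofs}

Both theorems are read off from the following statement.

\begin{theorem}\label{main}
Let $G$ have $n$ vertices and more than $n^2/4$ edges, let $b\ge b(G)$ be a real number, and put $r=\sqrt{6t(G)/n}$. Then
\[
\text{\rm(i)}\quad t(G)\ge b\Bigl(\frac n2-b-3r\Bigr)
\qquad\text{and}\qquad
\text{\rm(ii)}\quad 2b\ge\frac n2-3r.
\]
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{main} implies Theorem~\ref{quad}]
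Since $\alpha(1-\alpha)\le1/4$, we may assume that $t(G)\le n^2/16$. Then $r\le\sqrt{3n/8}<\frac23\sqrt n$. For $b=\alpha n/2$ we get $3br<n^{3/2}$, so (i) gives $t(G)>\alpha(1-\alpha)n^2/4-n^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a maximum cut $(X,Y)$ of $G$. Let $B$ consist of the edges with both ends in the same part, and let $M$ consist of the non-adjacent pairs in $X\times Y$. Write $d_B$ and $d_M$ for degrees in $B$ and in $M$. Since $n^2/4<e(G)=|X||Y|-|M|+|B|$, Lemma~\ref{cut} gives
\[
|M|+\Bigl(|X|-\frac n2\Bigr)^2<|B|\le r^2.
\]
Therefore
\begin{equation}\label{basic}
|M|<|B|\le r^2\qquad\text{and}\qquad |X|,|Y|\ge\frac n2-r.
\end{equation}
In particular, $B$ is not empty. Let $\Delta$ be the maximum degree of $B$. Let $q$ be the average, over $uv\in B$, of the number of common neighbors of $u$ and $v$ in the opposite part. Each triangle counted here has exactly one edge in $B$, so
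\begin{equation}\label{q}
0\le q\le b\qquad\text{and}\qquad t(G)\ge q|B|\ge q\Delta.
\end{equation}

\medskip\noindent\textbf{Claim 1.} $\Delta\le b+r$.

\smallskip\noindent
Take a vertex $v$ with $d_B(v)=\Delta$, say $v\in X$. It has at least $\Delta$ neighbors in $Y$, since otherwise moving it to $Y$ would enlarge the cut. Each of the $\Delta$ neighbors $x\in X$ of $v$ is adjacent to at most $b$ of these, because $vx$ lies in at most $b$ triangles. Hence $\Delta(\Delta-b)\le|M|\le r^2$, and the claim follows.

\medskip\noindent\textbf{Claim 2.} $q\ge n/2-\Delta-2r$.

\smallskip\noindent
By \eqref{basic}, the ends of an edge $uv\in B$ have at least $n/2-r-d_M(u)-d_M(v)$ common neighbors in the opposite part. Double counting, Lemma~\ref{weights} with $w=d_B$ and $W=|B|$, and \eqref{basic} give
\begin{align*}
\sum_{uv\in B}\bigl(d_M(u)+d_M(v)\bigr)
&=\sum_{z\in V(G)}d_B(z)d_M(z)
=\sum_{xy\in M}\bigl(d_B(x)+d_B(y)\bigr)\\
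&\le\Delta|M|+|B|\sqrt{|M|}\le(\Delta+r)|B|.
\end{align*}
Averaging over $B$ proves the claim.

\medskip
Put $p=\Delta-r$. By the two claims and \eqref{q}, the numbers $p$ and $q$ are both at most $b$, and their sum is at least $n/2-3r$. This proves (ii). Since $(b-p)(b-q)\ge0$, we also have
\[
t(G)\ge q\Delta\ge pq\ge b(p+q-b)\ge b\Bigl(\frac n2-b-3r\Bigr),
\]
which is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
With $b=\alpha n/2$, inequality (ii) says that $r\ge(1-2\alpha)n/6>0$. Hence $t(G)=nr^2/6\ge(1-2\alpha)^2n^3/216$.
\end{proof}

\section{Concluding Remarks}

$\bullet$ Mubayi \cite{M} asked how the minimum number of triangles passes from linear to quadratic as the bound on $b(G)$ drops below $n/2$. A few more lines, not needed for the theorems above, determine this minimum exactly.

\begin{proposition}\label{exact}
Let $b$ be an integer with $n/4+3\sqrt n\le b\le n/2$. Among $n$-vertex graphs $G$ with $e(G)>n^2/4$ and $b(G)\le b$, the minimum of $t(G)$ is $b(\lfloor n/2\rfloor+1-b)$.
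\end{proposition}

\begin{proof}
Let $N=\lfloor n/2\rfloor+1$. The construction in the introduction has $b(N-b)$ triangles. Suppose that $t(G)<b(N-b)$, and keep the notation of the proof of Theorem~\ref{main}. Then
\[
t(G)<\frac{n^2}{16}-\Bigl(b-\frac n4\Bigr)^2+b<\frac{n^2}{16},
\]
so $r<\frac23\sqrt n$. The vertex $v$ in Claim 1 has at least $\Delta$ neighbors in each part, so it lies in at least $\Delta^2-|M|$ triangles. Thus $\Delta^2\le n^2/16+r^2$ and $\Delta\le n/4+r$. Claim 2 now gives $q\ge n/4-2\sqrt n\ge N-b$, and so $|B|<b$ by \eqref{q}.

Let the smaller part have $\lfloor n/2\rfloor-j$ vertices, where $j\ge0$ is an integer. Then $|X||Y|\le\lfloor n^2/4\rfloor-j$, so $|B|\ge|M|+j+1$. Also $q\ge\lfloor n/2\rfloor-j-|M|$, because $d_M(x)+d_M(x')\le|M|$ for distinct $x,x'$ in the same part. Hence $|B|+q\ge N$. As $|B|$ and $q$ are both at most $b$, we obtain
\[
t(G)\ge q|B|\ge b(|B|+q-b)\ge b(N-b),
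\]
a contradiction.
\end{proof}

\noindent
$\bullet$ The constant in Theorem~\ref{cubic} is not optimal. For $\alpha$ near $1/2$, the results of \cite{CFS} show that the best constant has order $1-2\alpha$ rather than $(1-2\alpha)^2$. Our argument does not settle the remaining cases of their conjecture.

\end{document}
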